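\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\JR}[1]{J_{#1}(\R)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aan}{A_{(\alpha,n)}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\lexleq}{\leq_{\mathrm{lex}}}
\newcommand{\restr}{\mathord{\upharpoonright}}
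\DeclareMathOperator{\Col}{Coll}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{Mouse Sets Without Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Aan$ be the set of reals which are definable from a countable ordinal at level $(\alpha,n)$ of $L(\R)$. Rudominer proved, from $\omega$ Woodin cardinals, that $\Aan$ is the set of reals of a mouse whenever $(2,0)\lexleq(\alpha,n)\lexleq(\omega_1^{\omega_1},0)$ and either $n=0$ or $\cof(\alpha)=\omega_1$. We give a short proof of this theorem. We rank a mouse by how deeply $Q$-structures can be nested in its iterates. A mouse of high rank computes truth in $\JR{\alpha}$, and a mouse of low rank can be defined by iterating one order-reversing operator. The proof uses no determinacy, no scales, and no stationary tower.
\end{abstract}

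\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This paper contains a new proof of a theorem of M.~Rudominer. We first recall the results which led to that theorem.

A \emph{mouse set} is a set consisting of all the reals of some mouse, that is, of some countable iterable model of the form $J_\gamma[\vec E]$. Under large cardinal hypotheses, Martin, Steel and Woodin showed that the reals which are $\Delta^1_{n+2}$ in a countable ordinal are the reals of the minimal model with $n$ Woodin cardinals \cite{St3}. Steel and Woodin showed that the reals which are ordinal definable in $L(\R)$ are those of the minimal model with $\omega$ Woodin cardinals \cite{St2}.

Rudominer \cite{Ru1} introduced sets $\Aan$ which lie between these examples. Roughly, a real is in $A_{(\alpha,0)}$ if it is definable from a countable ordinal over some $\JR{\beta}$ with $\beta<\alpha$. For $n\geq1$, a real is in $\Aan$ if it is definable from a countable ordinal by $n$ real quantifiers in front of a $\Sigma_1$ or $\Pi_1$ statement about $\JR{\alpha}$. His main result is the following.

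\begin{theorem}[Rudominer]\label{intro}
Assume that there are $\omega$ Woodin cardinals. Let $(2,0)\lexleq(\alpha,n)\lexleq(\omega_1^{\omega_1},0)$, with $n=0$ or $\cof(\alpha)=\omega_1$. Then $\Aan$ is a mouse set.
\end{theorem}

There are several related results. The first admissible level of $L(\R)$ is treated in \cite{Ru2}. Assuming $\mathrm{AD}^{L(\R)}$, Woodin proved the case $n=0$ for a much larger class of ordinals $\alpha$; see \cite{St5} and also \cite{ScSt}. The case of countable cofinality with $n\geq1$, which Theorem~\ref{intro} omits, was settled for $A_{(2,1)}$ by Woodin \cite{Ru3}, and in great generality by Schlutzenberg \cite{Sc}. The proofs in \cite{Ru1,St5,Ru3,Sc} all draw on the theory of scales.

In \cite{Ru1} the mouse is described by a first order large cardinal property, defined by a recursion with several cases. One inclusion then uses the basis theorem and the stationary tower. The other uses iteration games, bounded quantification, Kechris's boundedness theorem, and a comparison argument which depends on the parity of $n$. We use none of these tools, and no determinacy. We need only basic facts about mice, which are listed in Section~\ref{sec:prereq}. What we give up is the first order description of the mouse.

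Our strategy is as follows. Given a mouse, iterate it and pass to an initial segment of the iterate which has a Woodin cardinal. Then do the same above that cardinal, and so on. The ordinal rank of this process measures the size of the mouse. In Section~\ref{sec:big} we call a mouse \emph{$\rho$-big} if the rank is at least $\rho$, the count starting from $\omega$. The mouse for $\Aan$ will be the first one which projects to $\omega$ and is $(\omega\alpha+n)$-big.

In Section~\ref{sec:language} we break statements about $\JR{\beta}$ into real quantifiers. In Section~\ref{sec:correct} we show that a big mouse can evaluate such statements, spending finitely many Woodin cardinals on each quantifier. This puts $\Aan$ inside the mouse. In Section~\ref{sec:compare} we define, for any class $X$ of premice, the class $\Phi(X)$ of premice which can be iterated as long as the $Q$-structures are taken from $X$. The operator $\Phi$ reverses inclusion and costs one real quantifier. Its iterates approximate true iterability alternately from below and from above, and they define the mice which are not big. This gives the other inclusion. The two halves are joined in Section~\ref{sec:concl}.

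We have borrowed a number of ideas. The division into a correctness theorem and a comparison theorem, and the evaluation of a real quantifier by a genericity iteration, come from \cite{St2,St3,Ru1}. Our rank counts the rounds of the iteration games in \cite{St3,Ru1}, and our notations for ordinals are those of \cite{Ru1}. Another transfinite hierarchy of mice, matched to the ranks of games, appears in \cite{AMS}. Our witnesses are a variant of those of the core model induction \cite{St6}; nested witnesses occur in \cite{Sc}. The closest precedent for $\Phi$ is the $\Pi_1$-iterability of \cite{Sc}, where higher analogues are also defined by means of $Q$-structures. Our contribution is to see that the rank alone can replace the large cardinal properties, and that one operator then handles every level.

\section{Prerequisites}\label{sec:prereq}

We work in $\ZFC$, and assume throughout that there are $\omega$ Woodin cardinals.

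\medskip\noindent\textbf{Definability in $L(\R)$}\smallskip

Let $\R={}^\omega\omega$ and $\JR{1}=V_\omega\cup\R$. Let $\JR{\beta+1}$ be the rudimentary closure of $\JR{\beta}\cup\{\JR{\beta}\}$, and take unions at limits. The ordinals of $\JR{\beta}$ are those below $\omega\beta$. Definitions over $\JR{\beta}$ may always mention $\R$. We use the fact that rudimentary functions are \emph{simple}: substituting one into a $\Sigma_0$ formula gives, effectively, a $\Sigma_0$ formula \cite{Je}.

For $\alpha\geq2$, the class $\Sigma_{(\alpha,0)}$ consists of the sets of reals which are $\Sigma_1$ over $\JR{\alpha}$ without parameters. The class $\Pi_{(\alpha,n)}$ consists of the complements of $\Sigma_{(\alpha,n)}$ sets, and $\Sigma_{(\alpha,n+1)}=\exists^\R\Pi_{(\alpha,n)}$. These classes contain the analytical sets and are closed under finite unions and intersections, and the $\Sigma$ classes are closed under $\exists^\R$. If $\cof(\alpha)>\omega$, then $\Sigma_{(\alpha,0)}$ is closed under $\forall^\omega$. This is because countably many $\Sigma_1$ truths of $\JR{\alpha}$ hold together in one earlier level, and the sequence of earlier levels is $\Sigma_1$ over $\JR{\alpha}$ \cite{St1}.

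A real $w\in\WO$ codes the countable ordinal $|w|$. The next definition is from \cite{Ru1}.

\begin{definition}
A real $x$ is in $\OD^{\JR{\beta}}$ if there are a formula $\varphi$ and an ordinal $\xi<\omega_1$ such that, whenever $|w|=\xi$, $x$ is the only real with $\JR{\beta}\models\varphi[x,w]$. Put
\[A_{(\alpha,0)}=\bigcup_{1\leq\beta<\alpha}\OD^{\JR{\beta}}.\]
For $n\geq1$, a real $x$ is in $\Aan$ if there is $\xi<\omega_1$ such that $\{x\}$ is $\Sigma_{(\alpha,n)}(w)$, or equivalently $\Delta_{(\alpha,n)}(w)$, whenever $|w|=\xi$.
\end{definition}

\medskip\noindent\textbf{Mice and Iteration Trees}\smallskip

Premice are as in \cite{MiSt,St4}, and are countable unless they arise from a tree of length $\omega_1$. As is customary, we do not distinguish a type III premouse from its squash. We write $o(\cR)$ for the ordinal height of $\cR$ and $\cR|\eta$ for its initial segment of height $\eta$. The symbols $\unlhd$ and $\lhd$ mean initial segment and proper initial segment. Two premice are \emph{comparable} if one is an initial segment of the other. Woodinness is always witnessed by extenders on the sequence. If $\cP|\delta$ is passive, then $Q(\cP,\delta)$ is the longest $\cQ\unlhd\cP$ such that $o(\cQ)=\delta$ or $\delta$ is a Woodin cardinal of $\cQ$. For a tree $\cT$ of limit length, $\delta(\cT)$ is the supremum of the lengths of its extenders, and $\cM(\cT)$ is its common part model.

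A \emph{mouse} is a countable, meek, realizable premouse in the sense of \cite{St2}. As in \cite{Ru1}, a \emph{mouse set} is a set of the form $\R\cap\cM$ with $\cM$ a mouse. Mice are tame. An initial segment of a mouse is a mouse, and so is a premouse with a near embedding into a mouse.

\begin{definition}
A \emph{node} is a pair $(\cR,\eta)$ such that $\cR$ is a premouse, $\omega\leq\eta\leq o(\cR)$, no extender $E$ on the $\cR$-sequence has $\crit(E)\leq\eta\leq\lh(E)$, and one of the following holds.
\begin{itemize}
\item[(i)] $\eta=o(\cR)$. Then the node is \emph{trivial}.
\item[(ii)] For some $k$, called the \emph{degree}, $\cR$ is $k$-sound and $(k+1)$-solid, $\rho_{k+1}(\cR)\leq\eta<\rho_k(\cR)$, and $\cR$ is the $r\Sigma_{k+1}$ hull of $\eta\cup p_{k+1}(\cR)$.
\end{itemize}
The \emph{base} of the node is $\cR|\eta$. It is a \emph{mouse node} if $\cR$ is a mouse, realizable at degree $k$ in case (ii). It is a \emph{Woodin node} if it is trivial or $\eta$ is Woodin in $\cR$. It is \emph{regular} if $\eta$ is a regular uncountable cardinal of $\cR$; then $\cR|\eta\in\cR$, and $\cR|\eta$ satisfies $\ZFC^-$, that is, $\ZFC$ without the power set axiom.
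\end{definition}

Nodes are essentially the $\delta$-mice of \cite{St3}. A \emph{tree on} a node $(\cR,\eta)$ of degree $k$ is a $k$-maximal iteration tree on $\cR$ whose critical points exceed $\eta$. A countable tree is \emph{correct} if all of its models are mice, at their degrees in the tree. An \emph{embedding of nodes} $\pi:(\cR,\eta)\to(\cR',\eta')$ is a near $k$-embedding with $\pi(\eta)=\eta'$, where both nodes have degree $k$.

We now list the standard facts which we shall use.

\begin{fact}[Iterates; {\cite{MiSt}, \cite[\S1]{St3}}]\label{f:iterates}
Let $\cT$ be a tree on $(\cR,\eta)$ with last model $\cP$.
\begin{itemize}
\item[(a)] $\cP|\eta=\cR|\eta$, and every subset of $\eta$ in $\cP$ is in $\cR$.
\item[(b)] If $\cT$ uses at least one extender, then $\cP$ is not sound.
\item[(c)] Suppose that $\cP$ is a mouse, $\eta<\delta\leq o(\cP)$, $\cP|\delta$ is passive, and all extenders of $\cT$ have length less than $\delta$. Then $(Q(\cP,\delta),\delta)$ is a Woodin mouse node.
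\end{itemize}
\end{fact}

\begin{fact}[Coiterations; {\cite[Lemma 1.10]{St3}, \cite[\S3.2]{St4}}]\label{f:coit}
If a coiteration of two nodes with the same base reaches comparable models, then the two original premice are comparable. No coiteration of countable premice runs for $\omega_1$ steps and has a cofinal branch on both sides.
\end{fact}

\begin{fact}[Uniqueness of branches; {\cite[6.10, 6.12]{St4}, \cite[Lemma 1.12]{St3}}]\label{f:unique}
Let $b\neq c$ be cofinal branches of a tree $\cT$ of limit length on a node, and let $\delta=\delta(\cT)$.
\begin{itemize}
\item[(a)] If $\delta$ and $A\subseteq\delta$ lie in the wellfounded parts of both $\cM^\cT_b$ and $\cM^\cT_c$, then $A$ is not a counterexample to the Woodinness of $\delta$.
\item[(b)] If both models are wellfounded, then $Q(\cM^\cT_b,\delta)$ and $Q(\cM^\cT_c,\delta)$ are incomparable.
\end{itemize}
\end{fact}

\begin{fact}[Iterability; {\cite[\S1]{St2}}]\label{f:iterable}
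Let $\cT$ be a tree on a mouse node.
\begin{itemize}
\item[(a)] If $\cT$ is correct and has a last model, then every legal extension of $\cT$ by one extender is correct.
\item[(b)] If $\cT$ is correct and has limit length, then exactly one cofinal branch extends it to a correct tree.
\item[(c)] If $\cT$ has length $\omega_1$ and its proper initial parts are correct, then it has a cofinal branch.
\end{itemize}
\end{fact}

In \cite{St2} the branches are realized compatibly with a fixed realization of the first model. This makes no difference, since any two realizable branches have comparable $Q$-structures and so coincide. Part (c) is obtained by applying (b) after collapsing $\omega_1$, and using homogeneity.

\begin{fact}[Copying; {\cite[\S4.1]{St4}, \cite{SSZ}}]\label{f:copy}
Let $\pi:(\cR,\eta)\to(\cR',\eta')$ be an embedding of mouse nodes, and let $\cT$ be a correct tree on $(\cR,\eta)$ with last model $\cP$. Then the copy $\pi\cT$ is a correct tree on $(\cR',\eta')$. The copy map $\sigma$, from $\cP$ to the last model of $\pi\cT$, is a near embedding of their common degree and agrees with $\pi$ on $\eta+1$. If $\delta\in\cP$ exceeds the lengths of the extenders of $\cT$, then $\sigma(\delta)$ exceeds those of $\pi\cT$.
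\end{fact}

The copy is correct because the correct branches of $\pi\cT$ pull back to branches whose models embed into mice, and these are the branches of $\cT$ by Fact~\ref{f:iterable}(b).

\begin{fact}[Genericity iterations, Woodin; {\cite[Theorem 4.3]{St2}, \cite[\S7.2]{St4}}]\label{f:generic}
Let $(\cR,\eta)$ be a regular mouse node, and let $\kappa<\delta<\eta$ with $\delta$ Woodin in $\cR$. Let $G$ be generic over $\cR|\eta$ for a poset in $\cR|\kappa$, let $u\in\R$, and let $\xi<\omega_1$. Then there is an iteration map $i:\cR\to\cR^*$ such that
\begin{itemize}
\item[(a)] $(\cR^*,i(\eta))$ is a regular mouse node and $i$ is an embedding of nodes,
\item[(b)] $\crit(i)>\kappa$ and $i(\delta)>\xi$, and
\item[(c)] $u\in(\cR^*|i(\eta))[G][H]$ for some generic $H\subseteq\Col(\omega,i(\delta))$.
\end{itemize}
If instead $\cR$ is a passive mouse satisfying $\ZFC$, then the same holds with $\cR$ and $\cR^*$ in place of $\cR|\eta$ and $\cR^*|i(\eta)$, where (a) now says that $\cR^*$ is a mouse and $i$ is elementary.
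\end{fact}

To arrange $i(\delta)>\xi$, one first iterates a measure between $\kappa$ and $\delta$.

\begin{fact}[Reflection]\label{f:reflect}
Let $\cW$ be a passive mouse satisfying $\ZFC$, and let $\eta$ be a regular uncountable cardinal of $\cW$. Then $\cW|\eta\prec_{\Sigma_1}\cW$, in the language with the extender sequence.
\end{fact}

This is the familiar consequence of condensation (\cite[Theorem 8.2]{MiSt}, \cite[Theorem 5.1]{St4}). The core of a $\Sigma_1$ hull of $\eta+1$ reflects a given statement below $\eta^+$. A hull which meets $\eta$ in an ordinal of cofinality $\omega$ then reflects it below $\eta$.

\begin{fact}[Existence; \cite{St2}]\label{f:exists}
There is a sound mouse $\cM^*$ which projects to $\omega$ and has infinitely many Woodin cardinals.
\end{fact}

\section{A Language for $L(\R)$}\label{sec:language}

The correctness proof takes a statement about $\JR{\beta}$ apart one real quantifier at a time. Here we set up the usual ramified language in a form suited to this.

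An ordinal below $\omega_1^{\omega_1}$ has a Cantor normal form to the base $\omega_1$. The exponents and coefficients form a finite sequence of countable ordinals, which we call its \emph{notation}. Notations are ordered lexicographically, so a countable model can compare the ones it contains.

\begin{definition}
A \emph{sentence about $\JR{1}$} is a formula of second order arithmetic, made of real quantifiers followed by an arithmetical matrix, together with real values for its free variables. It is \emph{atomic} if it has no real quantifiers.

For $2\leq\beta<\omega_1^{\omega_1}$, a \emph{sentence about $\JR{\beta}$} consists of a formula $\varphi$, made of one or more quantifiers followed by a $\Sigma_0$ matrix, notations for $\beta$ and for some nonzero $\beta_1,\dots,\beta_l<\beta$, and finitely many reals $\vec x$. It is \emph{true} if
\[\JR{\beta}\models\varphi[\JR{\beta_1},\dots,\JR{\beta_l},\vec x].\]

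The \emph{quantifiers} of a sentence are those in front of the matrix. A nonatomic sentence is \emph{existential} or \emph{universal} according to its first quantifier.
\end{definition}

A sentence is thus a finite tuple of integers, reals and countable ordinals. It may belong to a countable model, but its truth always refers to $V$. Every sentence has a negation with the same parameters. Since $\R$ is a rudimentary function of $\JR{1}$, every first order statement about reals over $\JR{\beta}$ is expressed by a sentence.

For each nonatomic sentence $p$ and each real $u$ we define a sentence $p_u$, called an \emph{instance} of $p$. If $p$ is about $\JR{1}$, delete its first quantifier and substitute $u$ for the variable.

Suppose that $p$ is about $\JR{\beta}$ with $\beta\geq2$. By induction on $\beta$, the elements of $\JR{\beta}$ are exactly the values
\[f(\JR{\gamma_1},\dots,\JR{\gamma_r},\vec y),\]
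where $f$ is rudimentary, $1\leq\gamma_i<\beta$, and $\vec y$ is a tuple of reals. Read $u$ as a code for such an expression, with the entries of the notations given by wellorders. If $u$ codes no such expression, use a fixed expression for $\emptyset$. Delete the first quantifier of $p$, substitute the expression for the variable, and use simplicity to rewrite the matrix as a $\Sigma_0$ formula. If any quantifiers remain, the result is $p_u$.

If none remain, we have a $\Sigma_0$ statement about some reals and some levels. Let $\gamma<\beta$ be the largest index of these levels, or $1$ if there are none. The set $\JR{\gamma}$ is transitive and contains the other parameters. So the statement is equivalent to a first order statement about those parameters over $\JR{\gamma}$. Let $p_u$ be the sentence about $\JR{\gamma}$ which expresses it.

\begin{lemma}\label{l:instances}
The instance relation is wellfounded. An existential sentence is true iff some instance is true, and a universal sentence is true iff every instance is true. Transitive models of $\ZFC^-$ compute the map $(p,u)\mapsto p_u$ and the truth of atomic sentences correctly.
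\end{lemma}

\begin{proof}
Passing to an instance lowers the level, or keeps the level and removes a quantifier. The second assertion holds because the expressions coded by reals name all the elements of $\JR{\beta}$ and nothing else. The third holds because the rewriting is effective, and wellorders and their order types are absolute.
\end{proof}

Define the \emph{depth} $d(p)$ of a true sentence $p$ by recursion. If $p$ is atomic, then $d(p)=\omega$. If $p$ is existential, then $d(p)$ is the least value of $d(p_u)+1$ for a true instance $p_u$. If $p$ is universal, then $d(p)=\sup_u(d(p_u)+1)$.

\begin{lemma}\label{l:depth}
A true sentence about $\JR{\beta}$ with $j$ quantifiers has depth at most $\omega\beta+j$. If $\beta\geq2$, a true existential sentence about $\JR{\beta}$ with one quantifier has depth less than $\omega\beta$.
\end{lemma}

\begin{proof}
Use induction on the instance relation. When $\beta\geq2$ and $j=1$, all instances are about lower levels, so the true ones have depth less than the limit ordinal $\omega\beta$.
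\end{proof}

\section{Big Premice}\label{sec:big}

We now define the rank described in the introduction. It starts at $\omega$, so that $\JR{\alpha}$ corresponds to its own ordinal height $\omega\alpha$.

\begin{definition}
Let $(\cR,\eta)$ be a mouse node. A \emph{successor} of $(\cR,\eta)$ is a Woodin mouse node $(\cQ,\delta)$ such that $\delta>\eta$, and $\cQ$ is an initial segment of the last model of a correct tree on $(\cR,\eta)$ whose extenders all have length less than $\delta$. The tree may use no extenders at all.

By recursion on $\rho\geq\omega$, we say that $(\cR,\eta)$ is \emph{$\rho$-big} if it has a $\nu$-big successor for every $\nu$ with $\omega\leq\nu<\rho$. Otherwise it is \emph{$\rho$-small}.
\end{definition}

Every mouse node is $\omega$-big, and a $\rho$-big node is $\nu$-big for all $\nu<\rho$. A node is $(\rho+1)$-big iff it has a $\rho$-big successor. For a limit $\lambda>\omega$, it is $\lambda$-big iff it is $\rho$-big for all $\rho<\lambda$. A trivial node has no successors, so it is $(\omega+1)$-small.

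\begin{lemma}\label{l:chain}
\leavevmode
\begin{itemize}
\item[(a)] $(\cM^*,\omega)$ is $\rho$-big for every $\rho$.
\item[(b)] Let $(\cR,\eta)$ be $(\rho+n)$-big, where $\rho>\omega$ and $n\geq1$. Then there are a mouse $\cQ$ and Woodin cardinals $\delta_1<\dots<\delta_n$ of $\cQ$ above $\eta$ such that $(\cQ,\delta_n)$ is a $\rho$-big node, $\cQ|\eta=\cR|\eta$, and every subset of $\eta$ in $\cQ$ is in $\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\delta_0=\omega$, and let $\delta_1<\delta_2<\cdots$ be Woodin in $\cM^*$. Each $(\cM^*,\delta_{k+1})$ is a successor of $(\cM^*,\delta_k)$. By induction on $\rho$, all of these nodes are $\rho$-big.

(b) Take successors $n$ times, ending with a $\rho$-big node. None of the nodes is trivial, since $\rho>\omega$. By Fact~\ref{f:iterates}(a), the Woodin cardinals obtained earlier stay Woodin at each step, and no subsets of $\eta$ are added.
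\end{proof}

Since we will iterate big mice, we need to know that they stay big.

\begin{lemma}\label{l:preserve}
If $\pi:(\cR,\eta)\to(\cR',\eta')$ is an embedding of mouse nodes and $(\cR,\eta)$ is $\rho$-big, then so is $(\cR',\eta')$.
\end{lemma}

\begin{proof}
We use induction on $\rho$. Let $\omega\leq\nu<\rho$, and let $(\cQ,\delta)$ be a $\nu$-big successor of $(\cR,\eta)$, obtained from a tree with last model $\cP$. Copy the tree, and let $\sigma:\cP\to\cP'$ be as in Fact~\ref{f:copy}. Put $\cQ'=\sigma(\cQ)$ and $\delta'=\sigma(\delta)$, reading $\sigma(\cP)$ as $\cP'$ and $\sigma(o(\cP))$ as $o(\cP')$.

Then $(\cQ',\delta')$ is a Woodin node. If $\cQ\lhd\cP$, this is because $\sigma\restr\cQ$ is fully elementary. If $\cQ=\cP$, it follows from $\Sigma_1$-elementarity and Fact~\ref{f:iterates}(c). So $(\cQ',\delta')$ is a successor of $(\cR',\eta')$. If $(\cQ,\delta)$ is trivial, then $\nu=\omega$ and we are done. Otherwise $\sigma$ preserves the position of $\delta$ among the projecta of $\cQ$, so $\sigma\restr\cQ$ is an embedding of nodes. By induction $(\cQ',\delta')$ is $\nu$-big.
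\end{proof}

The last lemma of this section shows that at uncountable cofinality, a big node has a spare cardinal above its Woodin cardinal.

\begin{lemma}\label{l:room}
Let $\cof(\lambda)>\omega$, and let $(\cQ,\delta)$ be a $\lambda$-big Woodin mouse node. Then there is $\cR\unlhd\cQ$ such that $\eta=(\delta^+)^\cR$ exists in $\cR$ and $(\cR,\eta)$ is a $\lambda$-big node.
\end{lemma}

\begin{proof}
Let $\cR\unlhd\cQ$ be shortest such that $(\cR,\delta)$ is a $\lambda$-big node. Since $\cR$ is countable, there is $\rho_0$ with $\omega<\rho_0<\lambda$ such that every node $(\cP,\delta)$ with $\cP\lhd\cR$ is $\rho_0$-small. Let $\eta$ be the least cardinal of $\cR$ above $\delta$, or $o(\cR)$ if there is none.

Let $\rho_0\leq\rho<\lambda$, and let $(\cQ_1,\delta_1)$ be a $\rho$-big successor of $(\cR,\delta)$, obtained from a tree $\cT$. Let $\zeta$ be the length of the first extender of $\cT$, or $o(\cQ_1)$ if $\cT$ uses no extender. Note that $\delta_1$ is Woodin in $\cQ_1$, since $\rho>\omega$.

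Suppose that $\zeta<\eta$. Then there is a shortest $\cP\lhd\cR$ with $o(\cP)\geq\zeta$ and $\rho_\omega(\cP)\leq\delta$. Any extender of $\cT$ which is applied to the first model causes a drop to $\cP$ or below. So $\cT$ may be regarded as a tree on $(\cP,\delta)$, and $(\cQ_1,\delta_1)$ is a successor of $(\cP,\delta)$. This contradicts the choice of $\rho_0$.

Thus $\zeta\geq\eta$. Now $\cR|\zeta$ has an inaccessible cardinal above $\delta$, namely the first critical point of $\cT$, or $\delta_1$ if there is none. Hence $\eta=(\delta^+)^\cR$ exists, and $\eta<\delta_1$. An extender of $\cR$ or of $\cT$ with length at least $\eta$ has a critical point which is inaccessible in its model and above $\delta$, and so above $\eta$. It follows that $(\cR,\eta)$ is a node, that $\cT$ is a tree on it, and that $(\cQ_1,\delta_1)$ is a successor of it. As $\rho$ was arbitrary, $(\cR,\eta)$ is $\lambda$-big.
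\end{proof}

\section{A Correctness Theorem}\label{sec:correct}

In this section we show that an $(\omega\alpha+n)$-big mouse contains $\Aan$. The main tool is a first order test for the truth of a sentence. We regard a generic extension of a premouse as having a predicate for the extender sequence, and we suppress the poset from the notation.

\begin{definition}\label{d:witness}
Let $p$ be a sentence, and let $G$ be a filter on a poset $\P$. A premouse $\cS$ is a \emph{witness for $p$ over $G$, at $\delta$,} if $\cS$ is passive and satisfies $\ZFC$, $\delta$ is Woodin in $\cS$, $\P\in\cS|\delta$, $G$ is generic over $\cS$, $p\in(\cS|\delta)[G]$, and one of the following holds.
\begin{itemize}
\item[(i)] $p$ is atomic and true.
\item[(ii)] $p$ is existential, and for some $\cS[G]$-generic $H\subseteq\Col(\omega,\delta)$ and some real $u\in\cS[G][H]$, there is a witness $\cS'\lhd\cS$ for $p_u$ over $G\times H$.
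\item[(iii)] $p$ is universal, and for every such $H$ and every real $u\in\cS[G][H]$, there is a witness $\cS'\lhd\cS$ for $p_u$ over $G\times H$.
\end{itemize}
\end{definition}

This is a recursion on $o(\cS)$, and $\cS[G]$ can carry it out.

\begin{lemma}\label{l:theta}
There is a formula $\theta$ with the following property. Let $\cS$ be a passive premouse satisfying $\ZFC$, let $G$ be set generic over $\cS$, and let $p,\delta\in\cS[G]$. Then $\cS$ is a witness for $p$ over $G$ at $\delta$ iff $\cS[G]\models\theta[p,G,\delta]$.
\end{lemma}

\begin{proof}
Transcribe Definition~\ref{d:witness}, using the forcing relation for the quantifier on $H$. In place of ``$\cS'$ is a witness'', say that $\cS'$ is a passive model of $\ZFC$ containing the poset, and that $\cS'[G\times H]$ contains $p_u$ and satisfies $\exists\delta'\,\theta(p_u,G\times H,\delta')$. The diagonal lemma provides such a $\theta$. It works by induction on $o(\cS)$, using the forcing theorem and Lemma~\ref{l:instances}.
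\end{proof}

We will often use the following observation. An elementary embedding whose critical point is above $\P$ and above a name for $p$ lifts to the extensions by $G$, and the lift fixes $p$. So it preserves being a witness for $p$, in both directions.

\begin{lemma}\label{l:sound}
If some mouse is a witness for $p$ over $G$, then $p$ is true.
\end{lemma}

\begin{proof}
We use induction on the instance relation. Let the mouse $\cS$ be a witness at $\delta$. The atomic case is trivial. The existential case follows by induction, since initial segments of $\cS$ are mice.

Let $p$ be universal, and let $u$ be any real. By Fact~\ref{f:generic} there is an elementary $i:\cS\to\cS^*$, with critical point above $\P$ and a name for $p$, such that $\cS^*$ is a mouse and $u\in\cS^*[G][H]$ for a generic $H\subseteq\Col(\omega,i(\delta))$. Then $\cS^*$ is a witness for $p$ at $i(\delta)$, so some initial segment of it is a witness for $p_u$. By induction $p_u$ is true. Hence $p$ is true.
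\end{proof}

Conversely, true sentences have witnesses in big mice. In the next lemma the product is ordinal multiplication, so that $4\cdot(\omega\beta+j)=\omega\beta+4j$.

\begin{lemma}\label{l:complete}
Let $(\cR,\eta)$ be a regular mouse node, let $G$ be generic over $\cR|\eta$ for a poset $\P\in\cR|\eta$, and let $p\in(\cR|\eta)[G]$ be a true sentence. If $(\cR,\eta)$ is $4\cdot(d(p)+1)$-big, then there is a witness $\cS\lhd\cR|\eta$ for $p$ over $G$.
\end{lemma}

\begin{proof}
We use induction on $d=d(p)$. Apply Lemma~\ref{l:chain}(b) with $n=2$. This gives a $(4d+2)$-big node $(\cQ,\delta_2)$ with Woodin cardinals $\delta_1<\delta_2$ above $\eta$, such that $\cQ|\eta=\cR|\eta$ and $\eta$ is regular in $\cQ$. In particular $G$ is generic over $\cQ$. The node $(\cQ,\delta_2)$ is regular, and it is $4\cdot(d'+1)$-big for every $d'<d$. We claim that $\cS_0=\cQ|\delta_2$ is a witness for $p$ over $G$ at $\delta_1$.

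This is clear if $p$ is atomic. Let $p$ be universal, and let $H$ and $u$ be as in Definition~\ref{d:witness}(iii). Then $p_u\in\cS_0[G\times H]$ is true and has smaller depth. By induction, applied to $(\cQ,\delta_2)$, it has a witness $\cS'\lhd\cS_0$ over $G\times H$, as required.

Let $p$ be existential. Choose $u$ so that $p_u$ is true and has smaller depth. By Fact~\ref{f:generic} there is an embedding of mouse nodes $i:(\cQ,\delta_2)\to(\cQ^*,i(\delta_2))$ with $\crit(i)>\eta$, such that $u\in i(\cS_0)[G][H]$ for a generic $H\subseteq\Col(\omega,i(\delta_1))$. By Lemma~\ref{l:preserve} we may apply the induction hypothesis to $(\cQ^*,i(\delta_2))$. So $p_u$ has a witness $\cS'\lhd i(\cS_0)$ over $G\times H$. Thus $i(\cS_0)$ is a witness for $p$ at $i(\delta_1)$, and the claim follows by elementarity.

It remains to move the witness below $\eta$. Apply Lemma~\ref{l:chain}(b) once more, to $(\cQ,\delta_2)$, and cut off the resulting mouse at its new Woodin cardinal. This gives a mouse $\cW\models\ZFC$ with $\cS_0\lhd\cW$, in which $\eta$ is regular. Fix a name $\dot p\in\cR|\eta$ for $p$, and a condition $q\in G$ which forces $\theta(\dot p,\dot G,\delta_1)$ over $\cS_0$. Consider the statement that some passive initial segment $\cS\models\ZFC$ contains $\P$ and $\dot p$, and $q$ forces $\exists\delta\,\theta(\dot p,\dot G,\delta)$ over $\cS$. It is $\Sigma_1$ in parameters from $\cW|\eta$, and it holds in $\cW$. By Fact~\ref{f:reflect} it holds in $\cW|\eta=\cR|\eta$.
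\end{proof}

So an $\omega\alpha$-big regular node computes $\Sigma_1$ truth in $\JR{\alpha}$. Each Woodin cardinal below $\eta$ adds exactly one quantifier.

\begin{lemma}\label{l:psi}
For each $j<\omega$ there is a formula $\psi_j$ with the following property. Let $2\leq\alpha<\omega_1^{\omega_1}$, and let $(\cR,\eta)$ be an $\omega\alpha$-big regular mouse node. Let $\delta_1<\dots<\delta_j$ be Woodin cardinals of $\cR$ below $\eta$, and put $\delta_{j+1}=\eta$. Let $G$ be generic for a poset in $\cR|\delta_1$, and let $p\in(\cR|\delta_1)[G]$ be a sentence about $\JR{\alpha}$ with $j+1$ quantifiers. Then
\[p\text{ is true}\iff(\cR|\eta)[G]\models\psi_j[p,G,\delta_1,\dots,\delta_j].\]
\end{lemma}

\begin{proof}
We use induction on $j$. It is enough to treat existential $p$, since for universal $p$ the formula can deny the corresponding statement about the negation of $p$.

Let $\psi_0$ say that some proper initial segment of the ground model is a witness for $p$ over $G$. If this holds, then $p$ is true by Lemma~\ref{l:sound}. If $p$ is true, then $d(p)<\omega\alpha$ by Lemma~\ref{l:depth}. So $4\cdot(d(p)+1)<\omega\alpha$, and Lemma~\ref{l:complete} applies.

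For $j>0$, let $\psi_j$ say that some condition in $\Col(\omega,\delta_1)$ forces
\[(\exists u\in\R)\ \psi_{j-1}(p_u,G\times\dot H,\delta_2,\dots,\delta_j).\]
Suppose that this holds, and take a generic $H$ containing the condition and a suitable $u$. Then $p_u\in(\cR|\delta_2)[G\times H]$, so $p_u$ is true by induction. Hence $p$ is true.

Conversely, let $p_u$ be true. Use Fact~\ref{f:generic} at $\delta_1$ to get $i:\cR\to\cR^*$, with critical point above the poset and a name for $p$, and a generic $H\subseteq\Col(\omega,i(\delta_1))$ which absorbs $u$. By Lemma~\ref{l:preserve}, $(\cR^*,i(\eta))$ is $\omega\alpha$-big. By induction, $\psi_{j-1}$ holds of $p_u$ in $(\cR^*|i(\eta))[G\times H]$. So $\psi_j$ holds of $p$ in $(\cR^*|i(\eta))[G]$, with the parameters $i(\delta_1),\dots,i(\delta_j)$. Now pull back by $i$.
\end{proof}

\begin{theorem}\label{t:correct}
Let $(\alpha,n)$ be as in Theorem~\ref{intro}, and let $(\cN,\omega)$ be an $(\omega\alpha+n)$-big mouse node. Then $\Aan\subseteq\cN$.
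\end{theorem}

\begin{proof}
Let $x\in\Aan$, by way of the countable ordinal $\xi$. We first find a regular mouse node $(\cR,\eta)$ whose reals lie in $\cN$, and which has a Woodin cardinal $\delta_1<\eta$.

Suppose that $n=0$, and let $x\in\OD^{\JR{\beta}}$ with $\beta<\alpha$. There is $j$ such that, for each $w$ with $|w|=\xi$, the statements ``$x(k)=m$'' are expressed by sentences $p_{k,m}$ about $\JR{\beta}$ which have $j$ quantifiers and the real parameter $w$. The true ones have depth at most $\omega\beta+j$. By Lemma~\ref{l:chain}(b), take $(\cR,\eta)$ to be $(\omega\beta+4j+4)$-big, with $\delta_1<\eta$ both Woodin in $\cR$.

Suppose that $n\geq1$, so that $\cof(\omega\alpha)=\omega_1$. For each $w$ with $|w|=\xi$, the statements ``$x(k)=m$'' are $\Sigma_{n+1}$ over $\JR{\alpha}$ in $w$, uniformly in $k$ and $m$. So they are expressed by sentences $p_{k,m}$ about $\JR{\alpha}$ with $n+1$ quantifiers. By Lemmas~\ref{l:chain}(b) and~\ref{l:room}, take $(\cR,\eta)$ to be $\omega\alpha$-big, with Woodin cardinals $\delta_1<\dots<\delta_n$ below $\eta$.

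In either case, by Fact~\ref{f:generic} and Lemma~\ref{l:preserve}, we may assume that $\delta_1$ exceeds $\xi$ and the entries of the notation for $\beta$ or $\alpha$. The iteration does not change the reals of $\cR$.

Let $g\subseteq\Col(\omega,\omega+\xi)$ be generic over $\cR|\eta$, and choose $w\in(\cR|\delta_1)[g]$ with $|w|=\xi$. The sequence of the sentences $p_{k,m}$ lies in $(\cR|\delta_1)[g]$. If $n=0$, then by Lemmas~\ref{l:sound} and~\ref{l:complete}, $x(k)=m$ iff $p_{k,m}$ has a witness $\cS\lhd\cR|\eta$ over $g$. If $n\geq1$, then by Lemma~\ref{l:psi}, $x(k)=m$ iff $\psi_n$ holds of $p_{k,m}$. So $x$ is definable from parameters over $(\cR|\eta)[g]$, for every generic $g$.

There are only countably many formulas and names. By the Baire category theorem, one formula $\chi$ and one name $\tau$ define $x$ for comeager many of the $g$ containing some fixed condition $q$. Then $x(k)=m$ iff $q$ forces $\chi(k,m,\tau)$ over $\cR|\eta$. Thus $x$ is definable over $\cR|\eta$. Hence $x\in\cR$, and so $x\in\cN$.
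\end{proof}

\section{A Comparison Theorem}\label{sec:compare}

We turn to the definability of small mice. Let $X$ be any class of nodes. Its members need not be mice. All trees in the next definition are countable.

\begin{definition}
A \emph{candidate} for a tree $\cU$ of limit length is a Woodin node with base $\cM(\cU)$. A tree $\cU$ is \emph{$X$-guided} if, for each limit $\lambda<\lh(\cU)$, the pair $(Q(\cM^\cU_\lambda,\delta),\delta)$ is in $X$, where $\delta=\delta(\cU\restr\lambda)$. A node is \emph{$X$-iterable} if every $X$-guided tree $\cU$ on it satisfies the following.
\begin{itemize}
\item[(i)] If $\cU$ has a last model, then every legal extension of $\cU$ by one extender has a wellfounded last model.
\item[(ii)] If $\cU$ has limit length and $(\cQ,\delta)\in X$ is a candidate for $\cU$, then $\cU$ has a cofinal wellfounded branch $c$ with $\cQ\unlhd\cM^\cU_c$.
\end{itemize}
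Let $\Phi(X)$ be the class of $X$-iterable nodes.
\end{definition}

We say that two nodes are \emph{compatible} if they have different bases or their premice are comparable.

\begin{theorem}\label{t:compare}
Let $(\cR,\eta)$ be a mouse node.
\begin{itemize}
\item[(a)] If every successor of $(\cR,\eta)$ is compatible with every member of $X$, then $(\cR,\eta)\in\Phi(X)$.
\item[(b)] If every successor of $(\cR,\eta)$ is in $X$, then $(\cR,\eta)$ is compatible with every member of $\Phi(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\cU$ be a correct tree of limit length on $(\cR,\eta)$, with correct branch $b$. Put $\delta=\delta(\cU)$ and $\cQ_b=Q(\cM^\cU_b,\delta)$. We claim that $\cQ\unlhd\cQ_b$ whenever $(\cQ,\delta)\in X$ is a candidate for $\cU$. Since $(\cQ_b,\delta)$ is a successor of $(\cR,\eta)$, the only alternative is that $\cQ_b\lhd\cQ$. In that case $\delta$ is Woodin in the next level after $\cQ_b$, so the maximality of $\cQ_b$ gives $\cQ_b=\cM^\cU_b$. But proper initial segments of $\cQ$ are sound, and $\cM^\cU_b$ is not, by Fact~\ref{f:iterates}(b). This proves the claim.

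It follows by induction on the length that every $X$-guided tree on $(\cR,\eta)$ is correct. At successor steps use Fact~\ref{f:iterable}(a). At a limit step, the $Q$-structure of the chosen branch is a candidate in $X$. By the claim it is an initial segment of $\cQ_b$, so the chosen branch is $b$ by Fact~\ref{f:unique}(b). Now clause (i) follows from Fact~\ref{f:iterable}(a), and clause (ii) from the claim.

(b) Let $(\cR',\eta)\in\Phi(X)$ have the same base as $(\cR,\eta)$. We coiterate, building a correct tree $\cT$ on $(\cR,\eta)$ and an $X$-guided tree $\cU$ on $(\cR',\eta)$. The trees are padded, so that they are indexed by the stages. By Fact~\ref{f:coit} it is enough to reach comparable models, so suppose that we never do. Successor steps are possible by Fact~\ref{f:iterable}(a) and clause (i).

At a countable limit stage, extend $\cT$ by its correct branch if necessary, and let $\cP$ be its last model. If $\cU$ is eventually constant, there is nothing more to do. Otherwise let $\delta=\delta(\cU)$ and $\cQ=Q(\cP,\delta)$. Here $\cP|\delta$ is passive and equal to $\cM(\cU)$, because $\cM(\cU)$ has no largest cardinal. By Fact~\ref{f:iterates}(c), $(\cQ,\delta)$ is a successor of $(\cR,\eta)$. So it is a candidate for $\cU$ which lies in $X$. By clause (ii) we can extend $\cU$ by a wellfounded branch $c$ with $\cQ\unlhd\cM^\cU_c$. As $\cP$ and $\cM^\cU_c$ are incomparable, $\cQ$ is a proper initial segment of both. So the next level after $\cQ$, which they share, contains a counterexample $A\subseteq\delta$ to the Woodinness of $\delta$. Hence $Q(\cM^\cU_c,\delta)=\cQ$, and $\cU$ is still $X$-guided.

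The coiteration therefore runs for $\omega_1$ stages. Neither tree is eventually constant, since the models are countable and the indices of the disagreements increase. By Fact~\ref{f:iterable}(c), $\cT$ has a cofinal branch $b$. We find one for $\cU$ by the usual hull argument.

Let $\sigma:M\to H_\Omega$ be elementary, where $\Omega$ is large and regular, $M$ is countable and transitive, and $\cT,\cU,b\in\operatorname{ran}(\sigma)$. Let $\lambda=\omega_1^M$. The preimages of $\cT$, $\cU$ and $b$ are $\cT\restr\lambda$, $\cU\restr\lambda$ and $b\cap\lambda$. Since $b$ is closed, $b\cap\lambda$ is the branch of $\cT$ used at stage $\lambda$. So the model $\cP$ of that stage is in $M$, and hence so is the set $A$. By Fact~\ref{f:unique}(a), the branch $c$ chosen at stage $\lambda$ is the only cofinal branch of $\cU\restr\lambda$ whose model has $\delta$ and $A$ in its wellfounded part. This condition is $\Sigma^1_1$ in the codes. By absoluteness, $c$ belongs to every extension of $M$ by $\Col(\omega,\lambda)$, and so $c\in M$. Then $\sigma(c)$ is a cofinal branch of $\cU$, which contradicts Fact~\ref{f:coit}.
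\end{proof}

We now iterate $\Phi$. Limit ordinals count as even.

\begin{definition}
Let $X_\omega=\emptyset$ and $X_{\rho+1}=\Phi(X_\rho)$. For a limit $\lambda>\omega$, let $X_\lambda$ be the union of the $X_\rho$ with $\rho<\lambda$ even.
\end{definition}

\begin{lemma}\label{l:alternate}
Let $\rho\geq\omega$.
\begin{itemize}
\item[(a)] If $\rho$ is even, then $X_\rho$ contains every $\rho$-small mouse node, and its members are compatible with all mouse nodes.
\item[(b)] If $\rho$ is odd, then $X_\rho$ contains every mouse node, and its members are compatible with all $\rho$-small mouse nodes.
\end{itemize}
\end{lemma}

\begin{proof}
The case $\rho=\omega$ is vacuous, and limit steps are immediate. The successors of a mouse node are mouse nodes, and the successors of a $(\rho+1)$-small node are $\rho$-small. So Theorem~\ref{t:compare}(a) turns the compatibility assertion for $\rho$ into the containment assertion for $\rho+1$. Likewise Theorem~\ref{t:compare}(b) turns the containment assertion for $\rho$ into the compatibility assertion for $\rho+1$.
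\end{proof}

To count quantifiers, code hereditarily countable sets by reals in the usual way, and identify a class of nodes with the set of all codes of its members.

\begin{lemma}\label{l:count}
\leavevmode
\begin{itemize}
\item[(a)] If $\beta\geq2$, then $X_{\omega\beta}$ is $\Sigma_{(\beta,0)}$.
\item[(b)] If $\beta\geq1$ and $j<\omega$, then $X_{\omega\beta+j}$ is definable over $\JR{\beta}$ without parameters.
\item[(c)] If $\cof(\alpha)>\omega$ and $n\geq1$, then $X_{\omega\alpha+n}$ is $\Pi_{(\alpha,n-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The class $\Phi(X)$ is defined by conditions of the form
\[\forall y\,\bigl(y\in Y\rightarrow\text{an analytical condition}\bigr).\tag{$*$}\]
Here $y\in Y$ says that $y$ codes an $X$-guided tree, together with a member of $X$ in the case of clause (ii). Being $X$-guided can be expressed in two ways. We can say that for every limit stage, named by an integer, \emph{some} code for the $Q$-structure is in $X$. Or we can say that \emph{every} code for the $Q$-structure at a limit stage is in $X$.

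(a) Let $F(\nu)=X_{2\cdot\nu}$ for $\nu\geq\omega$, and let $F(\nu)=\emptyset$ for $\nu<\omega$. Then $F(\nu+1)=\Phi(\Phi(F(\nu)))$ for $\nu\geq\omega$, and $F$ takes unions at limits. So ``$f=F\restr\nu$'' is $\Sigma_0$ in the parameter $\JR{1}$.

By induction on $\beta\geq2$, we have $F\restr\nu\in\JR{\beta}$ for all $\nu<\omega\beta$. Indeed, $F\restr\omega\in\JR{2}$. If the assertion holds for $\beta$, then $F\restr\omega\beta$ is definable over $\JR{\beta}$, and so lies in $\JR{\beta+1}$. In both cases rudimentary closure provides the next finitely many values. Limit steps are trivial.

Thus $z\in X_{\omega\beta}$ iff some $f\in\JR{\beta}$ is an initial part of $F$ and has $z$ in one of its values. This is $\Sigma_1$ over $\JR{\beta}$.

(b) This follows from (a) and $(*)$, since $X_\omega=\emptyset$.

(c) If $X$ is $\Sigma_{(\alpha,0)}$, then so is $Y$, by the first expression and closure under $\forall^\omega$. Hence $\Phi(X)$ is $\Pi_{(\alpha,0)}$. If $X$ is $\Pi_{(\alpha,j)}$, then so is $Y$, by the second expression. Hence $\Phi(X)$ is in $\forall^\R\Sigma_{(\alpha,j)}=\Pi_{(\alpha,j+1)}$. Now start from (a) and use induction on $n$.
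\end{proof}

\begin{corollary}\label{c:definable}
Let $(\alpha,n)$ be as in Theorem~\ref{intro}, and let $(\cP,\omega)$ be an $(\omega\alpha+n)$-small mouse node. Then every real which is definable from parameters over $\cP$ is in $\Aan$.
\end{corollary}

\begin{proof}
If $n\geq1$, let $\rho=\omega\alpha+n$. If $n=0$, choose $\rho=\omega\beta+j$ with $1\leq\beta<\alpha$ so that $(\cP,\omega)$ is $\rho$-small. By Lemma~\ref{l:alternate}, whatever the parity of $\rho$, the node $(\cP,\omega)$ is in $X_\rho$ and is compatible with every member of $X_\rho$. So it is the only node $(\cP',\omega)\in X_\rho$ with $o(\cP')=o(\cP)$.

Let $x$ be definable over $\cP$. Since $\cP$ is sound and projects to $\omega$, it is pointwise definable, so some formula $\varphi$ defines $x$ without parameters. Whenever $|w|=o(\cP)$, $x$ is the only real $y$ such that:
\begin{quote}
some $z\in X_\rho$ codes a node $(\cP',\omega)$ such that $o(\cP')=|w|$ and $\varphi$ defines $y$ over $\cP'$.
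\end{quote}
By Lemma~\ref{l:count}, this condition is $\Sigma_{(\alpha,n)}$ if $n\geq1$, and it is first order over $\JR{\beta}$ if $n=0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We can now prove Theorem~\ref{intro}, and name the mouse.

\begin{theorem}\label{t:main}
Assume that there are $\omega$ Woodin cardinals. Let $(2,0)\lexleq(\alpha,n)\lexleq(\omega_1^{\omega_1},0)$, with $n=0$ or $\cof(\alpha)=\omega_1$. Let $\cN$ be the shortest initial segment of $\cM^*$ such that $(\cN,\omega)$ is an $(\omega\alpha+n)$-big node. Then
\[\Aan=\R\cap\cN.\]
In particular, $\Aan$ is the set of reals of a countable, meek, realizable premouse.
\end{theorem}

\begin{proof}
The mouse $\cN$ exists by Lemma~\ref{l:chain}(a), and $\Aan\subseteq\cN$ by Theorem~\ref{t:correct}. Conversely, let $x\in\R\cap\cN$. There is $\cP\lhd\cN$ such that $x$ is definable from parameters over $\cP$ but $x\notin\cP$. Then $\cP$ is sound and projects to $\omega$, so $(\cP,\omega)$ is a mouse node. It is $(\omega\alpha+n)$-small by the choice of $\cN$. By Corollary~\ref{c:definable}, $x\in\Aan$.
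\end{proof}

\begin{remark}
For $n\geq1$, the proof of Theorem~\ref{t:correct} used only that $\{x\}$ is $\Sigma_{n+1}$ over $\JR{\alpha}$ in each code for $\xi$. So we also recover the result of \cite{Ru1} that, for these $(\alpha,n)$, the set $\Aan$ contains every real which is $\Sigma_{n+1}$-definable over $\JR{\alpha}$ from a countable ordinal.
\end{remark}

\begin{remark}
The bound $\omega_1^{\omega_1}$ served only to provide notations. Uncountable cofinality was used twice, in Lemma~\ref{l:room} and in Lemma~\ref{l:count}(c). These are the two steps which do not carry over to countable cofinality when $n\geq1$. For that case we refer to \cite{Ru3,Sc}.
\end{remark}

\end{document}
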